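\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}

\title{Hypergraph Cut Properties via a Single Random Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every cut of a $k$-uniform hypergraph into parts of sizes $\alpha_1n,\ldots,\alpha_rn$ is crossed by about as many edges as in a random hypergraph. Must the hypergraph be quasi-random? Shapira and Yuster proved that it must, except when all the $\alpha_i$ are equal. We give a short, self-contained proof of their theorem. Its main direction comes from computing the expected weight of one biased random cut. The computation handles all $r\geq k\geq 2$ at once, and shows that the two error parameters are linearly related.

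The same computation describes the hypergraphs that satisfy the exceptional property. We also prove the exact form of this description by switching vertices, in place of the original argument with association schemes.
\end{abstract}

\section{Introduction}\label{intro}

A graph is quasi-random if its edges are spread about as evenly as those of a random graph. The notion goes back to Thomason \cite{T} and to Chung, Graham and Wilson \cite{CGW}, who found that many different-looking properties are equivalent to it. This paper concerns the properties that count edges in cuts of a prescribed shape. For graphs and cuts with two parts, these were classified by Chung and Graham.

\begin{theo}[Chung--Graham \cite{CG,CG3}]\label{theoCG}
Fix $0<p<1$ and $0<c<1$. The property of having $pc(1-c)n^2\pm o(n^2)$ edges between every set of $cn$ vertices and its complement forces a graph to be quasi-random if and only if $c\neq 1/2$.
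\end{theo}

To state the hypergraph version, fix integers $r\geq k\geq 2$, a density $0<p<1$, and positive reals $\alpha=(\alpha_1,\ldots,\alpha_r)$ with sum $1$. Call $\alpha$ {\em balanced} if all its entries equal $1/r$. Let $H=(V,E)$ be a $k$-uniform hypergraph on $n$ vertices. A $k$-set {\em crosses} a partition $\Pi=(V_1,\ldots,V_r)$ of $V$ if its vertices lie in $k$ different parts. We call $\Pi$ an {\em $\alpha$-cut} if $|V_i|=n_i$ for all $i$, where $n_1,\ldots,n_r$ are any fixed integers with sum $n$ and $|n_i-\alpha_in|\leq 1$. Let $e(\Pi)$ count the edges crossing $\Pi$, and let $e(U)$ count the edges inside a set $U$.

\begin{definition}[${\cal D}_1$ and ${\cal P}_\alpha$]
We say that $H$ satisfies ${\cal D}_1$, or is (weakly) {\em quasi-random}, if $e(U)=\frac{p}{k!}|U|^k\pm o(n^k)$ for all $U\subseteq V$. It satisfies ${\cal P}_\alpha$ if, for all $\alpha$-cuts $\Pi$,
$$
e(\Pi)=pn^k\sum_{S\subseteq[r],\,|S|=k}\ \prod_{i\in S}\alpha_i\ \pm\ o(n^k)\;.
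$$
\end{definition}

One property {\em implies} another if for every $\epsilon>0$ there is a $\delta>0$ such that, for all large $n$, the first property with error $\delta n^k$ gives the second with error $\epsilon n^k$. The following theorem answered a question of Chung and Graham.

\begin{theo}[Shapira--Yuster \cite{SY}]\label{theomain}
The properties ${\cal P}_\alpha$ and ${\cal D}_1$ are equivalent exactly when $\alpha$ is not balanced.
\end{theo}

\subsection{A short proof of the characterization}

Our main purpose is to give a simple proof of Theorem \ref{theomain}. It is convenient to work with {\em weightings}, that is, real functions $w$ on the $k$-subsets of $V$. We write $w(U)$ for the total weight of the $k$-sets inside $U$, and $w(\Pi)$ for the total weight of the $k$-sets crossing $\Pi$. Let $w_H$ be the weighting that equals $1-p$ on the edges of $H$ and $-p$ elsewhere. Then ${\cal D}_1$ says that $w_H(U)=o(n^k)$ for all $U$, and ${\cal P}_\alpha$ says that $w_H(\Pi)=o(n^k)$ for all $\alpha$-cuts $\Pi$. We prove the hard implication in the following quantitative form.

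\begin{theo}\label{theolinear}
If $\alpha$ is not balanced, there is a constant $C=C(k,\alpha)$ with the following property. If a weighting $w$ with values in $[-1,1]$ satisfies $|w(\Pi)|\leq\delta n^k$ for all $\alpha$-cuts $\Pi$, then $|w(U)|\leq C(\delta+n^{-1/2})n^k$ for all $U\subseteq V$.
\end{theo}

The proof in \cite{SY} has three stages. Graphs with $r=2$ are handled by a $3\times3$ linear system. The case $r=k$ is reduced to that system, and is completed by a hypergraph form of a theorem of Yuster \cite{Y}, which passes from sets of one size to sets of all sizes. A further argument deals with $r>k$.

Later proofs are analytic. Janson \cite{J1} reproved Theorem \ref{theoCG} using graph limits. The limit form of the case $r=k$ concerns symmetric functions on $[0,1]^k$ whose integrals over certain product sets vanish. It was treated by Janson and S\'os \cite{JS}, and then by Hatami, Hatami and Li \cite{HHL} using Walsh expansions and Lebesgue differentiation. Recently Janson \cite{J2} analysed such conditions through an irreducibility theorem for the group of measure-preserving bijections; see also Wang, Wang and Yue \cite{WWY}.

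Our proof uses no reduction between cases, no limit objects, and no earlier result on quasi-randomness. Given $U$, we split $w(U)$ into terms of degrees $j=0,\ldots,k$. We then choose a random cut in which membership of $U$ slightly changes the chance of joining the {\em smallest} part. In the expected weight of this cut, the term of degree $j$ is multiplied by $a-jb$, where $a$ and $b$ depend only on $k$ and $\alpha$. For unbalanced $\alpha$ we have $0<a<b$, so no multiplier vanishes and every term must be small.

Several ingredients have precedents. Averaging the hypothesis over a one-parameter family of random cuts is the idea of Shapira and Yuster \cite{SY}. The splitting by degree is the one behind the Walsh expansion in \cite{HHL}, and the same test functions appear in \cite{J2}. When $r=k$, our multiplier is proportional to $k\alpha_1-j$. Its zeros are the exceptional degrees found in \cite{HHL} for integrals over $A^{k-1}\times\overline{A}$, where $\overline{A}$ has measure $\alpha_1$. Reading off the coefficients of a bounded polynomial is a standard device in discrepancy theory; see, for instance, \cite{BS}. Our contribution is the choice of the random cut, and the observation that this one cut proves the whole implication.

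\subsection{The hypergraphs satisfying a balanced cut property}

For $h:V\to\mathbb{R}$, define the weighting $\widehat h(X)=\sum_{v\in X}h(v)$ on $k$-sets $X$. The second result of \cite{SY} says, in effect, that such weightings are the only obstruction in the balanced case. For balanced $\alpha$ we have $a=b$, so that only the term of degree $1$ escapes control. This immediately gives an approximate description.

\begin{theo}\label{theoapprox}
Let $\alpha$ be balanced, and suppose that $|w_H(\Pi)|\leq\delta n^k$ for all $\alpha$-cuts $\Pi$. Put $h(v)=(\deg v-d)/\binom{n-1}{k-1}$, where $d$ is the average degree of $H$. Then for all $U\subseteq V$,
$$
\Big|e(U)-p\binom{|U|}{k}-\widehat h(U)\Big|\leq C(k,r)\,(\delta+n^{-1/2})\,n^k\;.
$$
\end{theo}

The exact description was obtained in \cite{SY}, for large $n$, from the eigenvalues of the Johnson scheme. We prove it directly as soon as each part has three vertices.

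\begin{theo}\label{theoexact}
Let $\alpha$ be balanced, let $n=rm$ with $m\geq3$, and take all $n_i=m$. A weighting $w$ satisfies $w(\Pi)=0$ for all $\alpha$-cuts $\Pi$ if and only if $w=\widehat h$ for some $h$ with $\sum_vh(v)=0$.
\end{theo}

For even $n$, the functions with sum zero are spanned by the $\pm1$-valued functions with sum zero. So Theorem \ref{theoexact} gives the statement in \cite{SY}: the weightings that agree with the constant $p$ on all balanced cuts are the affine combinations of that constant and the weightings $X\mapsto 2p|X\cap A|/k$ with $|A|=n/2$.

\subsection{Organization}

Section \ref{secunbalanced} proves the equivalence for unbalanced $\alpha$, and Section \ref{secbalanced} gives the counterexample for balanced $\alpha$. These two sections contain the entire proof of Theorem \ref{theomain}. Theorems \ref{theoapprox} and \ref{theoexact} are proved in Section \ref{secstruct}, and Section \ref{secopen} raises a question about cliques. In Sections \ref{secunbalanced}--\ref{secstruct}, constants in $O(\cdot)$ depend only on $k$ and $\alpha$.

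\section{Unbalanced Cuts Force Quasi-Randomness}\label{secunbalanced}

As in \cite{SY}, inclusion-exclusion shows that ${\cal D}_1$ implies ${\cal P}_\alpha$ for every $\alpha$.

\begin{lemma}\label{easy}
If $|w(U)|\leq M$ for all $U\subseteq V$, then $|w(\Pi)|\leq 2^k\binom rkM$ for all partitions $\Pi=(V_1,\ldots,V_r)$.
\end{lemma}

\paragraph{Proof:} We have
$$
w(\Pi)=\sum_{S\subseteq[r],\,|S|=k}\ \sum_{T\subseteq S}(-1)^{k-|T|}\,w\Big(\bigcup_{i\in T}V_i\Big)\;,
$$
since the inner sum counts a $k$-set once if the parts it meets are exactly those indexed by $S$, and zero times otherwise. \qed

\bigskip

We turn to the converse. Relabel the parts so that $\alpha_1$ is a smallest entry of $\alpha$. Draw $k$ independent elements of $[r]$ from the distribution $\alpha$. Let $a$ be the probability that they are distinct, let $b_i$ be the same probability conditioned on the first element being $i$, and put $b=b_1$.

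\begin{lemma}\label{ab}
We have $0<a\leq b$, and $a=b$ if and only if $\alpha$ is balanced.
\end{lemma}

\paragraph{Proof:} Since $b_i=(k-1)!\sum_S\prod_{s\in S}\alpha_s$, summed over the $(k-1)$-subsets $S$ of $[r]\setminus\{i\}$, for $i\neq1$ we have
$$
b_1-b_i=(\alpha_i-\alpha_1)\,(k-1)!\sum_{S\subseteq[r]\setminus\{1,i\},\,|S|=k-2}\ \prod_{s\in S}\alpha_s\;.
$$
The last sum is positive because $2\leq k\leq r$. Thus $0<b_i\leq b$, with $b_i=b$ only when $\alpha_i=\alpha_1$. The lemma follows, as $a=\sum_i\alpha_ib_i$. \qed

\bigskip

Now fix a weighting $w$ and a set $U\subseteq V$. Put $\beta=|U|/n$ and $g=\mathbf{1}_U-\beta$, so that $|g|\leq1$ and $\sum_vg(v)=0$. For $0\leq j\leq k$ define
$$
f_j=\sum_{X\in\binom Vk}w(X)\sum_{J\subseteq X,\,|J|=j}\ \prod_{v\in J}g(v)\;.
$$
The product $\prod_{v\in X}(\beta+g(v))$ is the indicator of $X\subseteq U$. Expanding it gives
\begin{equation}\label{split}
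w(U)=\sum_{j=0}^k\beta^{k-j}f_j\;.
\end{equation}

\begin{lemma}\label{key}
Let $\alpha$ be arbitrary. If $w$ has values in $[-1,1]$ and $|w(\Pi)|\leq\delta n^k$ for all $\alpha$-cuts $\Pi$, then
$$
(a-jb)f_j=O\big((\delta+n^{-1/2})n^k\big)\qquad\mbox{for }0\leq j\leq k\;.
$$
\end{lemma}

\paragraph{Proof:} For $0\leq t\leq\alpha_1$, form a random partition $\Pi_t=(V_1,\ldots,V_r)$ by placing the vertices independently, with
\begin{equation}\label{rule}
\Pr[v\in V_i]=\alpha_i\big(1+tg(v)\big)-tg(v)\,\mathbf{1}_{i=1}\;.
\end{equation}
These numbers sum to $1$, and they are nonnegative because $|tg(v)|\leq\alpha_1$. We evaluate $\E\,w(\Pi_t)$ in two ways.

First, $\Pi_t$ is nearly an $\alpha$-cut. Since $\sum_vg(v)=0$, the size $|V_i|$ has mean $\alpha_in$. Its variance is at most $n/4$, so $\E\big||V_i|-n_i\big|\leq\sqrt n/2+1\leq2\sqrt n$. We can turn $\Pi_t$ into an $\alpha$-cut by moving $\frac12\sum_i\big||V_i|-n_i\big|$ vertices, and each move changes its weight by at most $n^{k-1}$. Hence
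\begin{equation}\label{small}
|\E\,w(\Pi_t)|\leq(\delta+rn^{-1/2})n^k\;.
\end{equation}

Second, a $k$-set $X$ crosses $\Pi_t$ with probability $\sum_\phi\prod_{v\in X}\Pr[v\in V_{\phi(v)}]$, where $\phi$ runs over the injections $X\to[r]$. Substitute (\ref{rule}) and multiply out. An injection sends at most one vertex $u$ to $1$, so the second term of (\ref{rule}) is used at most once in each product. Moreover,
$$
\sum_\phi\prod_{v\in X}\alpha_{\phi(v)}=a
\qquad\mbox{and}\qquad
\sum_{\phi:\,\phi(u)=1}\ \prod_{v\in X\setminus\{u\}}\alpha_{\phi(v)}=b\;.
$$
Therefore
\begin{align*}
\Pr[X\mbox{ crosses }\Pi_t]
&=a\prod_{v\in X}\big(1+tg(v)\big)-b\sum_{u\in X}tg(u)\prod_{v\in X\setminus\{u\}}\big(1+tg(v)\big)\\
&=\sum_{J\subseteq X}(a-|J|b)\,t^{|J|}\prod_{v\in J}g(v)\;.
\end{align*}
Multiplying by $w(X)$ and summing over $X$, we obtain
\begin{equation}\label{poly}
\E\,w(\Pi_t)=\sum_{j=0}^k(a-jb)f_j\,t^j\;.
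\end{equation}
By Lagrange interpolation, each coefficient of a polynomial of degree at most $k$ is a fixed linear combination of its values at $0,\alpha_1/k,2\alpha_1/k,\ldots,\alpha_1$. The lemma thus follows from (\ref{small}) and (\ref{poly}). \qed

\paragraph{Proof of Theorem \ref{theolinear}:} By Lemma \ref{ab} we have $0<a<b$, so $a-jb\neq0$ for every integer $j$. By Lemma \ref{key}, every $f_j$ is $O((\delta+n^{-1/2})n^k)$. By (\ref{split}), so is $w(U)$. \qed

\section{Balanced Cuts Do Not Force Quasi-Randomness}\label{secbalanced}

Let $\alpha$ be balanced. We use the construction of \cite{SY}, adjusted to cover all $0<p<1$. In an $\alpha$-cut $\Pi$, every vertex lies in $D+O(n^{k-2})$ crossing $k$-sets, where $D=\binom{r-1}{k-1}(n/r)^{k-1}$. So for every $h:V\to[-1,1]$,
\begin{equation}\label{additive}
\widehat h(\Pi)=D\sum_vh(v)+O(n^{k-1})\;.
\end{equation}
If the parts have exactly equal sizes, this holds for all real $h$ and with no error term.

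Take disjoint sets $A,B\subseteq V$ of size $\lfloor n/2\rfloor$, and put $h=\eta(\mathbf{1}_A-\mathbf{1}_B)$, where $\eta=\min(p,1-p)/k$. Let $H$ contain each $k$-set $X$ independently with probability $p+\widehat h(X)\in[0,1]$. Then $\E\,w_H=\widehat h$, so by (\ref{additive}),
$$
\E\,w_H(\Pi)=O(n^{k-1})\ \mbox{ for every $\alpha$-cut }\Pi,
\qquad\mbox{while}\qquad
\E\,w_H(A)=k\eta\binom{\lfloor n/2\rfloor}{k}\;.
$$
Hoeffding's inequality \cite{Ho} states that a sum of $N$ independent variables, each confined to an interval of length $1$, differs from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/N)$. With $N\leq n^k$ and $\lambda=n^{k-1/4}$, this is at most $2\exp(-2n^{3/2})$. There are at most $r^n$ cuts. Hence, with probability $1-o(1)$, the weight $w_H(A)$ and all the weights $w_H(\Pi)$ are within $n^{k-1/4}$ of their means. Such an $H$ satisfies ${\cal P}_\alpha$, and the set $A$ shows that it fails ${\cal D}_1$.

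Together with Lemma \ref{easy} and Theorem \ref{theolinear}, this proves Theorem \ref{theomain}. \qed

\section{The Structure of the Exceptions}\label{secstruct}

\paragraph{Proof of Theorem \ref{theoapprox}:} We may assume that $U\neq\emptyset$. Apply Lemma \ref{key} to $w=w_H$. Now $a-jb=(1-j)a$, which vanishes only for $j=1$. So (\ref{split}) gives
$$
e(U)-p\binom{|U|}{k}=\beta^{k-1}f_1+O\big((\delta+n^{-1/2})n^k\big)\;.
$$
Since $g$ and $h$ both have sum zero,
$$
f_1=\sum_vg(v)\Big(\deg v-p\binom{n-1}{k-1}\Big)=\binom{n-1}{k-1}\sum_vg(v)h(v)=\binom{n-1}{k-1}\sum_{v\in U}h(v)\;.
$$
Finally, $\beta^{k-1}\binom{n-1}{k-1}=\binom{|U|-1}{k-1}+O(n^{k-2})$ and $|h|\leq1$, so $\beta^{k-1}f_1=\widehat h(U)+O(n^{k-1})$. \qed

\bigskip

Conversely, Lemma \ref{easy} applied to $w_H-\widehat h$, together with (\ref{additive}), shows that the conclusion of Theorem \ref{theoapprox} with error $o(n^k)$ implies ${\cal P}_\alpha$.

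For the exact statement we use alternating sums over switched pairs. Such sums are classical in design theory \cite{GJ} and are central to \cite{BS}. The argument below is a finite counterpart of the variational arguments in \cite{JS,HHL}.

\paragraph{Proof of Theorem \ref{theoexact}:} The ``if'' part follows from (\ref{additive}). So suppose that $w(\Pi)=0$ for all $\alpha$-cuts. Given $1\leq j\leq k$, distinct vertices $u_1,v_1,\ldots,u_j,v_j$, and a $(k-j)$-set $R$ avoiding them, put
$$
X_I(R)=R\cup\{v_i:i\in I\}\cup\{u_i:i\in[j]\setminus I\}\;,\qquad
\Delta(R)=\sum_{I\subseteq[j]}(-1)^{|I|}w(X_I(R))\;.
$$
Call $\Delta(R)$ a {\em difference of order $j$}. If $R'$ arises from $R$ by exchanging one vertex, then $\Delta(R)-\Delta(R')$ is a difference of order $j+1$. So if all differences of order $j+1$ vanish, then $\Delta(R)$ does not depend on $R$. This independence is trivial when $j=k$.

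We show, for $j=k,k-1,\ldots,2$ in turn, that all differences of order $j$ vanish. Fix the $j$ pairs, and let $\Delta$ be the common value of the $\Delta(R)$. As $m\geq3$, there is an $\alpha$-cut $\Pi$ with
$$
u_1,u_2\in V_1,\qquad v_1,v_2\in V_2,\qquad u_i\in V_{i-1}\ \mbox{ and }\ v_i\in V_i\quad(3\leq i\leq j)\;.
$$
For $J\subseteq[j]$, let $\Pi^J$ be the cut obtained by switching $u_i$ with $v_i$ for all $i\in J$. In the sum $\sum_J(-1)^{|J|}w(\Pi^J)$, a $k$-set containing both or neither of some pair contributes nothing, since switching that pair does not affect whether it crosses. Every other $k$-set is uniquely of the form $X_I(R)$, and it crosses $\Pi^J$ if and only if $X_L(R)$ crosses $\Pi$, where $L=I\triangle J$. Hence
$$
0=\sum_{J\subseteq[j]}(-1)^{|J|}w(\Pi^J)=\Delta\sum_{(L,R):\ X_L(R)\ {\rm crosses}\ \Pi}(-1)^{|L|}\;.
$$
If $X_L(R)$ crosses $\Pi$, its vertices from the first two pairs occupy both $V_1$ and $V_2$. It must then contain $v_3,\ldots,v_j$, in this order of deduction. So $L$ is $[j]\setminus\{1\}$ or $[j]\setminus\{2\}$, and the vertices of $R$ lie in different parts among $V_{j+1},\ldots,V_r$. Every such choice does cross $\Pi$. The last sum therefore equals $2(-1)^{j-1}\binom{r-j}{k-j}m^{k-j}\neq0$, and so $\Delta=0$.

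Since the differences of order $2$ vanish, $\Delta_{uv}=w(R\cup\{u\})-w(R\cup\{v\})$ does not depend on the $(k-1)$-set $R$ avoiding $u$ and $v$. Fix a vertex $z$, and put $h(z)=0$ and $h(u)=\Delta_{uz}$ for $u\neq z$. Taking $R$ to avoid $u,v,z$ gives $\Delta_{uv}=h(u)-h(v)$. Thus $w-\widehat h$ is unchanged when one vertex of a $k$-set is exchanged, so it is constant. After adding a constant to $h$ we have $w=\widehat h$, and then (\ref{additive}) gives $\sum_vh(v)=0$. \qed

\section{An Open Problem}\label{secopen}

Shapira and Yuster also considered graphs in which every $\alpha$-cut is crossed by the expected number of $k$-cliques. For unbalanced $\alpha$, Theorem \ref{theolinear} applies to the hypergraph of these cliques. Conlon, Fox and Sudakov \cite{CFS} proved that, for large $n$, an error of $\delta n^k$ in the clique counts of all vertex sets gives an error of $O(\delta)n^2$ in their edge counts. So the errors are linearly related in this setting as well.

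For balanced $\alpha$ and $k\geq3$, Huang and Lee \cite{HL} showed that the clique property still forces quasi-randomness, using the regularity lemma. Proofs and extensions through graph limits appear in \cite{JS,WWY}. Here one should not expect a linear relation. If $uv$ is an edge with probability $p(1+\epsilon s(u)+\epsilon s(v))$, where $s=\pm1$ has sum zero, then a $k$-set $X$ is a clique with probability $p^{\binom k2}(1+(k-1)\epsilon\,\widehat s(X))+O(\epsilon^2)$. By (\ref{additive}), the first-order term does not contribute to balanced cuts. We do not know whether this is the worst case.

\begin{problem}
Fix $k\geq3$ and $0<p<1$. Suppose that in a large graph, every balanced cut with $k$ parts is crossed by $p^{\binom k2}(n/k)^k\pm\delta n^k$ cliques of size $k$. Does every vertex set $U$ span $\frac p2|U|^2\pm O(\sqrt\delta)\,n^2$ edges?
\end{problem}

\end{document}
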